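\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}

\def\F{{\mathbb F}}
\def\A{{\mathbb A}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cS{{\mathcal S}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\vA{{\mathbf A}}
\def\vX{{\mathbf X}}
\def\vx{{\mathbf x}}
\def\vw{{\mathbf w}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Expansion problems for polynomials]{On some expansion problems for polynomials over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the polynomials in any number of variables that are almost strong or strong asymmetric expanders over finite fields of large characteristic, and we show that a generic nonlinear polynomial in three or more variables is a very strong expander. This answers several questions of T.~Tao (2015).
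\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let $\F_q$ be a finite field of characteristic $p$, and let $P\in\F_q[X_1,\ldots,X_k]$ be a polynomial of degree at most $d$ which depends on each of its $k\ge 2$ variables. For a tuple $\vA=(\cA_1,\ldots,\cA_k)$ of subsets of $\F_q$ we write $P(\vA)$ for the image of $\cA_1\times\cdots\times\cA_k$, and for $t\in\F_q$ we set
\[
\Delta_P(\vA;t)=\#\{\vx\in\cA_1\times\cdots\times\cA_k:~P(\vx)=t\}-\frac{\#\cA_1\cdots\#\cA_k}{q}.
\]

We ask which polynomials take almost all values on every product of large sets. In the terminology of Hart, Li and Shen~\cite{HLS} and Tao~\cite{Tao}, the polynomial $P$ is
\begin{itemize}
\item a \emph{moderate} expander if $\#P(\vA)\ge q/C$,
\item an \emph{almost strong} expander if $\#P(\vA)\ge q-Cq^{1-c}$,
\item a \emph{strong} expander if $\#P(\vA)\ge q-C$,
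\item a \emph{very strong} expander if $P(\vA)=\F_q$,
\end{itemize}
whenever all the sets have at least $Cq^{1-c}$ elements. Here $c$ and $C$ are positive constants that do not depend on $q$. We always allow the sets $\cA_i$ to differ, so our expanders are the \emph{asymmetric} expanders of~\cite{Tao}.

\subsection{Previous results}
For $k=2$ and large $p$, Tao~\cite[Theorem~1]{Tao} has shown that $P$ is a moderate expander unless
\begin{equation}\label{eq:AddMult}
P=h(F_1(X_1)+F_2(X_2))\qquad\text{or}\qquad P=h(F_1(X_1)F_2(X_2)).
\end{equation}
By~\cite[Theorem~3]{Tao}, every other $P$ is almost strong unless it satisfies an \emph{algebraic constraint}
\begin{equation}\label{eq:Constraint}
P(f_1(y_1),f_2(y_2))=h(R(y_1,y_2)),\qquad \deg h\ge 2,
\end{equation}
with non-constant functions $f_1,f_2$ on some unspecified curves. Tao calls this classification only partially satisfactory. He asks for a simpler form of~\eqref{eq:Constraint}, whether the curves can be taken to be lines, and whether a non-composite polynomial not of the form~\eqref{eq:AddMult} can satisfy it. He also leaves open the classification in three or more variables.

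By a construction of Gyarmati and S\'ark\"ozy~\cite{GySa}, there are no strong expanders for $k=2$. For $k\ge 3$ there are individual examples, such as the polynomial $X_1^2+X_1X_2+X_3$ of Shkredov~\cite{Shk}. Arala and Chow~\cite{ArCh1} have proved almost strong expansion for generic polynomials of degree $d$ in $d+1$ variables, and for the ternary quadratic polynomials without additive structure. Some special families of ternary polynomials of higher degree are treated in~\cite{ArCh1,ArCh2,Zhi}. We know of no classification of almost strong expanders of arbitrary degree, even for $k=2$, or of strong expanders for any $k\ge3$.

\subsection{Description of our results}
We give both classifications, in terms of short lists of explicit shapes of $P$, and in the expanding cases we obtain asymptotic formulas. We also show that three variables suffice for very strong expansion of a generic polynomial of any degree $d\ge2$.

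The analytic part of the argument extends that of Tao~\cite{Tao}. It relies on his algebraic regularity lemma, on the Cauchy inequality used as by Bukh and Tsimerman~\cite{BuTs}, and on a Jacobian test familiar from the Elekes--Szab\'o theory, see~\cite{ElSz,RSdZ}. It reduces the problem to deciding whether a hypersurface stays irreducible when each variable is replaced by a function on a curve. For polynomial substitutions this property is known as hereditary irreducibility, see~\cite{RST}. Our main new contribution, given in Section~\ref{sec:Irred}, is a solution of this irreducibility problem for graphs and for generic level sets of polynomials.

We write $U\ll V$ or $U=O(V)$ if $|U|\le CV$ for a constant $C$, which depends only on $d$ and $k$ unless we say otherwise.

\section{Main results}\label{sec:Main}

In each theorem below, $C$ is a sufficiently large constant that depends only on $d$ and $k$. We assume that $p\ge C$ and that $P\in\F_q[X_1,\ldots,X_k]$ has degree at most $d$ and depends on all its variables. We call $P$ \emph{additive} if $P=F_1(X_1)+\cdots+F_k(X_k)$.

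\subsection{Almost strong expanders}
Our first result applies to every $k\ge2$.

\begin{theorem}\label{thm:Almost}
Write $P=h(Q)$, where $Q\in\F_q[X_1,\ldots,X_k]$ and $h\in\F_q[T]$ has the largest possible degree. Assume that
\begin{itemize}
\item[(i)] $h$ permutes $\F_q$;
\item[(ii)] $Q$ is not additive;
\item[(iii)] there is no prime $\ell\mid q-1$ for which $Q$ can be written over $\F_q$ as
\[
Q=c+a_1(X_1)\cdots a_k(X_k)R(X_1,\ldots,X_k)^\ell,
\]
where $c\in\F_q$ and the polynomials $a_i$ and $R$ may be constant.
\end{itemize}
Then for all $\vA$ we have
\[
\sum_{t\in\F_q}|\Delta_P(\vA;t)|\le Cq^{k-1/16}.
\]
Conversely, if one of (i), (ii), (iii) fails, then there are sets with $\#\cA_i\ge q/C$ and $\#P(\vA)\le(1-1/C)q$.
\end{theorem}

Under (i)--(iii), the number of omitted values is therefore at most $Cq^{k+1-1/16}/(\#\cA_1\cdots\#\cA_k)$. Thus these three conditions are necessary and sufficient for almost strong expansion.

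\begin{remark}
The polynomial $X_1(X_1+X_2)^2$ is non-composite and is not of the form~\eqref{eq:AddMult}, so it is a moderate expander. It violates (iii), so it is not almost strong. On the other hand, $X_1(X_1+X_2)^3$ is almost strong exactly when $q\equiv2\pmod 3$. We return to~\eqref{eq:Constraint} in Section~\ref{sec:Further}.
\end{remark}

\subsection{Strong and very strong expanders}
Now let $k\ge3$. We say that $P$ is \emph{exceptional} over a field if it has one of the following forms, for some index $i$ and some polynomials over that field:
\begin{itemize}
\item[(a)] $P=G(X_i,R(X_1,\ldots,X_k))$, where $\deg_T G(X,T)\ge2$;
\item[(b)] $P=A(X_i)+a_1(X_1)\cdots a_k(X_k)R(X_1,\ldots,X_k)^\ell$, where $\ell\ge2$;
\item[(c)] $P=A(X_i)+a(X_i)\sum_{j\ne i}F_j(X_j)$;
\item[(d)] $k=3$ and $P=M(F_1(X_1),F_2(X_2),F_3(X_3))$, where $M$ has degree one in each variable.
\end{itemize}
The polynomials $A$, $a$, $a_j$ and $R$ may be constant.

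\begin{theorem}\label{thm:Strong}
Let $k\ge3$. If $P$ is not exceptional over $\overline\F_q$, then there is a set of at most $C$ values of $t$, depending only on $P$, outside of which
\begin{equation}\label{eq:Asymp}
|\Delta_P(\vA;t)|\le Cq^{k-1-1/16}\qquad\text{for all }\vA.
\end{equation}
Conversely, if $P$ is exceptional over $\F_q$ and $q\equiv1\pmod{d!}$, then for every positive integer $m\le q/C$ there are sets with $\#\cA_i\ge C^{-m}q$ and $\#P(\vA)\le q-m$.
\end{theorem}

The bound~\eqref{eq:Asymp} gives $t\in P(\vA)$ once $\#\cA_1\cdots\#\cA_k>Cq^{k-1/16}$, while in the converse we may take $m$ of order $\log q$. Hence $P$ is a strong expander over all finite extensions of $\F_q$ if and only if it is not exceptional over $\overline\F_q$.

For most polynomials no value of $t$ has to be excluded.

\begin{theorem}\label{thm:Very}
Let $k\ge3$ and let $P$ be non-additive. Assume that its leading homogeneous part $P^*$ is absolutely irreducible and that, for each $i$, the restriction of $P^*$ to $X_i=0$ has an irreducible factor over $\overline\F_q$ of multiplicity one which depends on at least two variables. Then~\eqref{eq:Asymp} holds for every $t\in\F_q$. In particular, $P$ is a very strong expander.
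\end{theorem}

These assumptions hold for a generic polynomial of any degree $d\ge2$ in $k\ge3$ variables, and, for example, for $X_1^d+X_2^d+X_3^d+X_1X_2$. By~\cite{GySa}, three variables cannot be reduced to two.

\section{Irreducibility of some hypersurfaces and their covers}\label{sec:Irred}

\subsection{Preparations}
In this section $K$ is an algebraically closed field of characteristic zero, and $\vX$ denotes the tuple of variables. A polynomial is \emph{composite} if it equals $h(R)$ with $\deg h\ge2$. The following is classical, see~\cite{BDN,SchBook}.

\begin{lemma}\label{lem:Closed}
Let $L$ be a field of characteristic zero and let $P\in L[\vX]$ be non-constant. The following are equivalent: $P$ is non-composite over $L$; $P$ is non-composite over $\overline L$; the field $L(P)$ is algebraically closed in $L(\vX)$; the polynomial $P-t$ is absolutely irreducible for $t$ transcendental over $L$.
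\end{lemma}

We also need a theorem of Schinzel~\cite{Sch} and a lemma of Rosenlicht~\cite[Proposition~4]{Ros}.

\begin{lemma}\label{lem:Schinzel}
If $n\ge3$ and $\psi_i\in K(X_i)$ are non-constant, then the numerator of the reduced form of $\psi_1+\cdots+\psi_n$ is irreducible.
\end{lemma}

\begin{lemma}\label{lem:Ros}
Let $c_1,\ldots,c_r\in K$ be linearly independent over $\mathbb Q$. If elements $U_1,\ldots,U_r\ne0$ and $\psi$ of a function field over $K$ satisfy $d\psi+\sum_s c_s\,dU_s/U_s=0$, then they all lie in $K$.
\end{lemma}

Finally, we use two standard facts about finite extensions of $K(X)$, see~\cite[Chapter~6]{Serre}. If there is no finite branch point other than $c$, then the extension is $K((X-c)^{1/m})$ for some $m\ge1$. If all finite branch points lie in an algebraically closed subfield $K_0$, then the extension is defined over $K_0$.

\subsection{Special values}
We call $c\in K$ a \emph{special value} of $P\in K[\vX]$, with exponent $\ell\ge2$, if
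\begin{equation}\label{eq:Special}
P-c=a_1(X_1)\cdots a_k(X_k)R^\ell.
\end{equation}
Equivalently, $\ell$ divides the multiplicity of every irreducible factor of $P-c$ that depends on at least two variables.

\begin{lemma}\label{lem:Unique}
A polynomial $P$ that depends on at least two variables has at most one special value. If $P$ is defined over a subfield $L\subseteq K$, then this value lies in $L$ and~\eqref{eq:Special} can be taken over $L$.
\end{lemma}

\begin{proof}
We use induction on $\deg P$. Suppose that~\eqref{eq:Special} holds and also $P-c'=b_1(X_1)\cdots b_k(X_k)S^m$ with $c'\ne c$ and $m\ge2$. Since $P-c$ and $P-c'$ have no common zero, $a_i$ and $b_j$ cannot both be non-constant when $i\ne j$.

Suppose that $a_j$ and $b_j$ are both constant for some $j$ with $D=\deg_{X_j}P\ge1$. Then $R^{\ell-1}S^{m-1}$ divides $\partial P/\partial X_j$, which gives the contradiction
\[
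D-1\ge D(2-1/\ell-1/m)\ge D.
\]

As $P$ depends on at least two variables, it follows that one of the two families, say $a_1,\ldots,a_k$, consists of constants. So we may write $P-c=R^\ell$. Then $P-c'$ is the product of the pairwise coprime polynomials $R-\gamma$ with $\gamma^\ell=c'-c$. Each of these $\ell$ values $\gamma$ is special for $R$, contrary to the induction hypothesis.

By uniqueness, $c$ is fixed by all automorphisms of $K$ over $L$, so $c\in L$. The monic product of all factors of $P-c$ of the form $X_i-b$ is also fixed, and so is the suitably normalised $\ell$-th root of the remaining factor.
\end{proof}

\begin{lemma}\label{lem:Constants}
Let $Q\in K[\vX]$ be non-composite and depend on at least two variables. Let $E$ be the compositum of finite extensions $L_i/K(X_i)$, $i=1,\ldots,k$. Then the algebraic closure of $K(Q)$ in $E$ is $K(U)$, where $U^m=Q-c$ for some $m\ge1$ and $c\in K$. If $m\ge2$, then $c$ is a special value of $Q$ with exponent $m$.
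\end{lemma}

\begin{proof}
The conclusion passes to subfields, so we may assume that all $L_i$ are Galois. Let $E_0$ be the algebraic closure of $K(Q)$ in $E$. It is stable under the Galois group of $E/K(\vX)$, and $E_0\cap K(\vX)=K(Q)$ by Lemma~\ref{lem:Closed}. Hence $E_0/K(Q)$ is Galois.

Let $c$ be a finite branch point of this extension, with ramification index $m$. Let $\Psi$ be an irreducible factor of $Q-c$ that depends on at least two variables. The $\Psi$-adic valuation is trivial on each $K(X_i)$ and thus is unramified in $E$. Restricting an extension of it to $E_0$, we see that $m$ divides the multiplicity of $\Psi$ in $Q-c$. So $c$ is special with exponent $m$. By Lemma~\ref{lem:Unique} there is at most one finite branch point, and the result follows.
\end{proof}

\subsection{Split and flat hypersurfaces}
Let $\Phi\in K[X_1,\ldots,X_n]$ be irreducible and depend on all $n\ge3$ variables, and let $V$ be its zero set. Any $n-1$ of the coordinate functions $x_1,\ldots,x_n$ on $V$ are algebraically independent. The partial derivatives $\Phi_i$ are nonzero on $V$, and up to a factor the only linear relation among the differentials $dx_i$ is $\sum_i\Phi_i\,dx_i=0$.

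We say that $V$ is \emph{flat} if there are nonzero $\varphi_i$, algebraic over $K(x_i)$, with
\begin{equation}\label{eq:Flat}
\Phi_i/\Phi_j=\varphi_i/\varphi_j,\qquad 1\le i,j\le n.
\end{equation}
This is the same as $\sum_i\varphi_i\,dx_i=0$.

Given finite Galois extensions $L_i/K(x_i)$ with groups $G_i$, the Galois group $H$ of $K(V)L_1\cdots L_n$ over $K(V)$ embeds in $G=G_1\times\cdots\times G_n$. We say that $V$ \emph{splits} if $H\ne G$ for some choice of the $L_i$. Thus $V$ does not split if and only if the fibre product
\begin{equation}\label{eq:Fibre}
V\times_{\A^n}(Y_1\times\cdots\times Y_n)
\end{equation}
is irreducible for all irreducible curves $Y_i$ with \'etale maps $Y_i\to\A^1$.

A \emph{marking} of $\Phi$ is a collection of finite sets $\cS_1,\ldots,\cS_n\subseteq K$, not all empty, such that for each $i$ and each $a\in\cS_i$ we have
\[
\Phi|_{X_i=a}=R^\ell\prod_{j\ne i}b_j(X_j)
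\]
for some polynomial $R$ and some $\ell\ge2$, with all roots of $b_j$ in $\cS_j$.

\begin{lemma}\label{lem:Inertia}
Assume that $V$ splits and that each $K(x_i)$ is algebraically closed in $K(V)$. Then we can choose the $L_i$, with $H\ne G$, so that their sets $\cS_i$ of finite branch points are not all empty and satisfy the following.
\begin{itemize}
\item[(i)] If $V$ is smooth, then the $\cS_i$ form a marking of $\Phi$.
\item[(ii)] For $a\in\cS_i$, no factor of $\Phi|_{X_i=a}$ of multiplicity one depends on two or more variables.
\end{itemize}
\end{lemma}

\begin{proof}
Start from any $L_i$ with $H\ne G$. By assumption $H$ projects onto each $G_i$, so $N_i=H\cap G_i$ is normal in $G_i$. Replacing $L_i$ by the fixed field of $N_i$, we keep $H\ne G$ and obtain $H\cap G_i=1$ for all $i$. This means that
\begin{equation}\label{eq:Inside}
L_i\subseteq K(V)\prod_{j\ne i}L_j.
\end{equation}
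Since $G\ne1$, some $\cS_i$ is non-empty.

Let $a\in\cS_i$ have ramification index $\ell$. Let $\Psi$ be an irreducible factor of $\Phi|_{X_i=a}$, of multiplicity $\mu$, which is not proportional to any $X_j-b$ with $b\in\cS_j$. If $V$ is smooth or $\mu=1$, then the local ring of $V$ along $X_i-a=\Psi=0$ is a discrete valuation ring. Its valuation $v$ satisfies $v(x_i-a)=\mu$.

For $j\ne i$, the restriction of $v$ to $K(x_j)$ is either trivial or centred at a finite point outside $\cS_j$. Hence $v$ is unramified in the field on the right of~\eqref{eq:Inside}. Restricting an extension of $v$ to $L_i$, we obtain $\ell\mid\mu$. This proves both claims.
\end{proof}

\begin{lemma}\label{lem:FlatForm}
If $V$ is flat and does not split, then
\begin{equation}\label{eq:Numerator}
\Phi=\sum_{i=1}^n u_i(X_i)\prod_{j\ne i}v_j(X_j),
\end{equation}
where $u_i$ and $v_i$ are coprime polynomials for each $i$.
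\end{lemma}

\begin{proof}
Take Galois extensions $L_i$ containing $\varphi_i$. By~\eqref{eq:Flat}, the ratios $\varphi_i/\varphi_j$ are fixed by $H=G$, so $\varphi_i\in K(x_i)$. Let $c_1,\ldots,c_r$ be a basis of the additive group generated by the residues of all the forms $\varphi_i\,dx_i$. Partial fractions give
\[
\varphi_i\,dx_i=d\psi_i+\sum_{s=1}^r c_s\,dU_{i,s}/U_{i,s},\qquad \psi_i,U_{i,s}\in K(x_i).
\]
By Lemma~\ref{lem:Ros}, the functions $\sum_i\psi_i$ and $\prod_iU_{i,s}$ are constant on $V$.

Suppose that some $U_{i,s}$ is non-constant, and choose a prime $\ell$ for which it is not an $\ell$-th power. The extensions $K(x_j,U_{j,s}^{1/\ell})$, $j=1,\ldots,n$, then show that $V$ splits, because the product of these $\ell$-th roots lies in $K$. So all $U_{i,s}$ are constant, and all $\psi_i$ are non-constant. After adding a constant to $\psi_1$ we have $\sum_i\psi_i=0$ on $V$, and Lemma~\ref{lem:Schinzel} gives~\eqref{eq:Numerator}.
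\end{proof}

For graphs, flatness can be decided directly.

\begin{lemma}\label{lem:Graph}
Let $Q\in K[X_1,\ldots,X_k]$ be non-composite and depend on all $k\ge2$ variables. If the hypersurface $X_{k+1}=Q$ is flat, then $Q$ is additive or $Q=c+a_1(X_1)\cdots a_k(X_k)$.
\end{lemma}

\begin{proof}
For $i,j\le k$, the ratio $\varphi_i/\varphi_j=Q_i/Q_j$ of partial derivatives is a rational function of the independent variables $x_1,\ldots,x_k$. We can conjugate $\varphi_i$ over $K(x_i)$ while fixing $\varphi_j$ and these variables, so $\varphi_i\in K(x_i)$. Then $\varphi_{k+1}=-\varphi_i/Q_i$ is rational, and it is algebraic over $K(Q)$. By Lemma~\ref{lem:Closed} there is $\psi\in K(T)$ with
\[
\psi(Q)Q_i=\varphi_i(X_i),\qquad i=1,\ldots,k.
\]
If $\psi$ is a polynomial, then $\psi(Q)$ divides both $\varphi_1(X_1)$ and $\varphi_2(X_2)$. So it is constant, and $Q$ is additive.

Otherwise $\psi$ has a finite pole $c$. Let $\Psi$ be an irreducible factor of $Q-c$ of multiplicity $\mu$, and suppose that it depends on $X_i$. It has multiplicity $\mu-1$ in $Q_i$, so it divides the denominator of $\varphi_i(X_i)$. Thus all irreducible factors of $Q-c$ are univariate.
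\end{proof}

\subsection{Generic level sets}
Let $K_0\subset K$ be an algebraically closed subfield and let $t\in K\setminus K_0$. In this subsection $P\in K_0[\vX]$ depends on all $k\ge3$ variables and is not exceptional over $K$.

We first note that
\begin{equation}\label{eq:NonComp}
P\text{ is non-composite over }K_0(X_i)\text{ for each }i.
\end{equation}
Indeed, suppose that $P=G(R)$ over $K_0(X_i)$ with $\deg G\ge2$. After an affine change of $R$ we may assume that $R\in K_0[\vX]$, that it has no factor $X_i-a$, and that it vanishes when all the other variables do. Then every specialisation $R|_{X_i=a}$ is non-constant, so its powers are linearly independent. Hence no coefficient of $G$ has a pole at $a$, and $P$ has the form~(a).

\begin{lemma}\label{lem:Marking}
Every marking of $P-t$ is contained in $K_0$.
\end{lemma}

\begin{proof}
Call the index $i$, or the variable $X_i$, \emph{moving} if $\cS_i$ contains some $a\notin K_0$. In this case $t$ is a special value of $P|_{X_i=a}$, which depends on $k-1\ge2$ variables. By Lemma~\ref{lem:Unique} we have $t=\tau_i(a)$ for a non-constant rational function $\tau_i$ over $K_0$.

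Identifying $a$ with $X_i$, we see that $\tau_i(X_i)$ is the special value of $P$ over $\overline{K_0(X_i)}$. In particular, $\tau_i$ does not depend on the choice of $a$. From now on $\tau_i$ stands for $\tau_i(X_i)$ when no argument is shown. The definition of a marking gives the following property of a moving index $i$.

\begin{itemize}
\item[$(*)$] There is $\ell\ge2$ such that each irreducible factor of $P-\tau_i$ over $\overline{K_0(X_i)}$ whose multiplicity is not divisible by $\ell$ has the form $X_j-\beta$ with $j\ne i$. Moreover, either $\beta\in K_0$, or $j$ is moving and $\tau_j(\beta)=\tau_i$.
\end{itemize}

We assume that there is a moving index and show that $P$ is exceptional.

\smallskip
\emph{One moving index.} If only $i$ is moving, then $(*)$ gives
\[
P=\tau_i+a_1(X_1)\cdots a_k(X_k)R^\ell.
\]
Here $a_i\in K_0(X_i)$, the other $a_j$ are polynomials over $K_0$, and $R\in K_0[\vX]$ has no factor $X_i-a$. By~\eqref{eq:NonComp}, some $a_j$ with $j\ne i$ is non-constant. Substituting one of its roots, we see that $\tau_i$ is a polynomial. Then so is $a_i$, by the Gauss lemma, and $P$ has the form~(b).

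\smallskip
\emph{At least two moving indices.} Let $1$ and $2$ be moving, and put $\Omega=\overline{K_0(X_1,X_2)}$. Then $\tau_1$ and $\tau_2$ are distinct special values of $P\in\Omega[X_3,\ldots,X_k]$. By Lemma~\ref{lem:Unique} we have $k=3$, and we rename the variables $x,y,z$.

Say that $P$ is \emph{affine in $z$} if $P=\alpha+\beta F(z)$, with $\alpha$ and $\beta$ free of $z$ and $F\in K_0(z)$. Such an $F$ is necessarily a polynomial. If $P$ is affine in each of the three variables, then it has the form~(d).

It is enough to prove that either $P$ has the form~(d), or $z$ is moving and $P$ is affine in $z$. Indeed, in the second case the same statement applies to the other two pairs of variables.

Let $D=\deg_zP$ and
\[
T=\frac{P-\tau_1}{\tau_2-\tau_1}\in K_0(x,y)[z].
\]
Among the distinct roots of $T(T-1)$ in $\Omega$, let $\cX$ consist of those with nonzero derivative in $x$, and $\cY$ of those with nonzero derivative in $y$. At a root of multiplicity $\mu$ the polynomial $T_x=\partial T/\partial x$ vanishes to order at least $\mu-1$, and to order at least $\mu$ if the root is not in $\cX$. Since $\deg_zT_x\le D$, and by symmetry, we obtain
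\begin{equation}\label{eq:XY}
T_x\ne0\ \Longrightarrow\ \#\cX\ge D,\qquad T_y\ne0\ \Longrightarrow\ \#\cY\ge D.
\end{equation}
By $(*)$, the simple roots of $T$ are algebraic over $K_0(x)$ and so are not in $\cY$. Likewise, the simple roots of $T-1$ are not in $\cX$. There are at most $D-1$ multiple roots in total, since they are roots of $T_z$.

If $T_x=T_y=0$, then $P=\tau_1(1-T(z))+\tau_2T(z)$ has the form~(d). Otherwise, by~\eqref{eq:XY}, some simple root is not in $K_0$, and so $z$ is moving by $(*)$.

Suppose next that exactly one of the two derivatives vanishes, say $T_x=0$. Then $\tau_1$ is a polynomial and
\[
P-\tau_3=(1-T)(\tau_1-\sigma),\qquad \sigma=\frac{\tau_3-\tau_2T}{1-T}\in K_0(y,z).
\]
If $\sigma\notin K_0$, then the roots of $\tau_1(x)=\sigma$ are simple and are not in $K_0$. So $(*)$ gives $\sigma=\tau_3$, that is, $(\tau_2-\tau_3)T=0$, which is false. Hence $\sigma\in K_0$ and $T=(\tau_3-\sigma)/(\tau_2-\sigma)$. Thus
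\[
P=\tau_1+\tau_3-\sigma-\frac{(\tau_1-\sigma)(\tau_3-\sigma)}{\tau_2-\sigma}
\]
is affine in each variable.

It remains to consider the case $T_xT_y\ne0$. Each root contributes at most its multiplicity to $\#\cX+\#\cY$, and the multiplicities add up to $2D$. So~\eqref{eq:XY} forces equality everywhere. That is, $\#\cX=\#\cY=D$, the simple roots of $T$ lie in $\cX$, those of $T-1$ lie in $\cY$, and all other roots are double and lie in both sets.

Let $u(z)$ and $v(z)$ be the monic polynomials whose roots are the simple roots of $T$ and of $T-1$, respectively. They have the same degree $m$, and $m\ge1$ because there are $D-m$ double roots. By $(*)$, for all roots $\xi$ of $u$ and $\eta$ of $v$ we have
\begin{equation}\label{eq:Roots}
P(\xi)=\tau_1=\tau_3(\xi),\qquad P(\eta)=\tau_2=\tau_3(\eta),
\end{equation}
where $P$ is viewed as a polynomial in $z$. Moreover,
\begin{equation}\label{eq:Pell}
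W\cdot(P-\tau_1)(P-\tau_2)=uvP_z^2
\end{equation}
for some $W\in\Omega[z]$ with leading term $D^2z^{2m-2}$.

We now show that $D=m$. Fix roots $\xi_0$ of $u$ and $\eta_0$ of $v$, which are algebraically independent over $K_0$. Extend the $(\xi_0-\eta_0)$-adic valuation of $K_0(\xi_0,\eta_0)$ to $\Omega$, and denote reduction by a tilde. This valuation is trivial on $\overline{K_0(x)}$ and on $\overline{K_0(y)}$. Hence $P$, $u$ and $v$ have integral coefficients, and $\widetilde u$ and $\widetilde v$ are squarefree. By~\eqref{eq:Roots}, the elements $\tau_1$ and $\tau_2$ have the same reduction, which we call $\tau$.

Suppose that roots $\xi$ of $u$ and $\eta$ of $v$ have the same reduction $\zeta$. Note that $\zeta$ is transcendental over $K_0$. By~\eqref{eq:Roots} we have $P(\xi)-P(\eta)=\tau_3(\xi)-\tau_3(\eta)$. Dividing by $\xi-\eta$ and reducing, we find
\begin{equation}\label{eq:Simple}
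\widetilde P_z(\zeta)=\tau_3'(\zeta)\ne0.
\end{equation}
Taking $\xi_0$ and $\eta_0$ here shows that $\widetilde P$ is non-constant. By the Gauss lemma $W$ is then integral, and~\eqref{eq:Pell} reduces to
\[
\widetilde W\cdot(\widetilde P-\tau)^2=\widetilde u\,\widetilde v\,\widetilde P_z^2.
\]
Comparing leading coefficients gives $\deg\widetilde P=D$. Comparing orders of vanishing shows that each root of $\widetilde P-\tau$ is a multiple root of $\widetilde u\,\widetilde v$, and hence a common root of $\widetilde u$ and $\widetilde v$. By~\eqref{eq:Simple} it is a simple root of $\widetilde P-\tau$. Therefore $D\le m$, and so $D=m$.

Thus $P-\tau_1=gu$ and $P-\tau_2=gv$, where $g\in\Omega$ is the leading coefficient of $P$. So $u-v$ does not depend on $z$, and the coefficients of the positive powers of $z$ in $u$ lie in $\overline{K_0(x)}\cap\overline{K_0(y)}=K_0$. Hence $P$ is affine in $z$, as required.
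\end{proof}

We can now establish the main result of this section.

\begin{lemma}\label{lem:Generic}
The hypersurface $V$ given by $P=t$ is irreducible, does not split and is not flat.
\end{lemma}

\begin{proof}
By~\eqref{eq:NonComp} and Lemma~\ref{lem:Closed}, the polynomial $P-t$ is irreducible over $K$ and is absolutely irreducible over each $K(X_i)$. The latter means that $K(x_i)$ is algebraically closed in $K(V)$. Also, $V$ is smooth, since the critical values of $P$ lie in $K_0$.

Suppose that $V$ splits, and take the extensions $L_i$ from Lemma~\ref{lem:Inertia}. By Lemma~\ref{lem:Marking} their finite branch points lie in $K_0$. So they come from \'etale Galois covers $Y_i\to\A^1\setminus\cS_i$ defined over $K_0$.

The polynomial $P$ is non-composite, and it has no special value because it is not of the form~(b). By Lemma~\ref{lem:Constants}, the field $K_0(P)$ is algebraically closed in $K_0(Y_1\times\cdots\times Y_k)$. Hence the generic fibre of $P$ on $Y_1\times\cdots\times Y_k$ is geometrically irreducible. As $t$ is transcendental over $K_0$, the fibre over $t$ is irreducible. But this fibre is~\eqref{eq:Fibre}, so $H=G$, a contradiction.

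Now suppose that $V$ is flat. By Lemma~\ref{lem:FlatForm}, $P-t$ has the form~\eqref{eq:Numerator}. The roots of the $v_i$, if there are any, form a marking, so they lie in $K_0$. If $v_i(a)=v_j(b)=0$ with $i\ne j$, then $P-t$ vanishes identically on $X_i=a$, $X_j=b$. This is impossible since $t\notin K_0$. So at most one $v_i$ is non-constant, and $P$ has the form~(c), again a contradiction.
\end{proof}

\section{Point counting in Cartesian products}\label{sec:Count}

\subsection{Definable sets}\label{sec:Ultra}
As in~\cite{Tao}, we obtain uniform bounds by compactness. We fix a sequence of finite fields $\F_{q_\nu}$ whose characteristics tend to infinity, and a non-principal ultrafilter. We let $\F$ be the ultraproduct and put $K=\overline\F$. These fields have characteristic zero.

A variety, a morphism or a definable set over $\F$ is represented by a sequence of such objects over $\F_{q_\nu}$ of bounded complexity. Dimension, geometric irreducibility and \'etaleness are preserved for almost all $\nu$. We write $q$ for $q_\nu$, and all counting statements refer to almost all $\nu$. In this section, implied constants may depend on the objects fixed over $\F$, but not on $\nu$ or on the weight functions. A \emph{weight} is an arbitrary real function bounded by $1$ in absolute value.

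By the theorem of Lang and Weil~\cite{LaWe}, a variety of dimension $N$ has $O(q^N)$ points over $\F_q$, and it has $q^N+O(q^{N-1/2})$ points if it is geometrically irreducible. We also need the algebraic regularity lemma of Tao~\cite[Lemma~5]{Tao}.

\begin{lemma}\label{lem:Tao}
Let $\cD_1$, $\cD_2$ and $\cE\subseteq\cD_1\times\cD_2$ be definable sets. There are partitions of $\cD_1$ and $\cD_2$ into finitely many definable cells with the following property. For each pair of cells there is a number $\delta$ such that, for all subsets $\cB_1$ and $\cB_2$ of these cells,
\[
\#\bigl(\cE\cap(\cB_1\times\cB_2)\bigr)=\delta\,\#\cB_1\#\cB_2+O\bigl(q^{-1/4}\#\cD_1\#\cD_2\bigr).
\]
\end{lemma}

By a \emph{cover} we mean a geometrically irreducible affine curve $Y$ over $\F$ with an \'etale map to $\A^1$. We write $n_Y(x)$ for the number of $\F_q$-points of $Y$ above $x\in\F_q$.

\begin{lemma}\label{lem:Kiefe}
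Outside $O(1)$ points, the indicator function of a definable subset of $\F_q$ is a fixed linear combination of functions $n_Y$ of covers.
\end{lemma}

\begin{proof}
By the quantifier elimination theorem of Kiefe~\cite{Kiefe}, the set is a Boolean combination of sets $\{x:~\exists y~\Psi(x,y)=0\}$. We may take each $\Psi$ squarefree and remove finitely many $x$, so that the curve $\Psi=0$ is \'etale over $\A^1$. The indicator function is then a polynomial in the bounded functions that count points in the fibres of these curves.

A product of such functions counts points on a fibre product, which is again \'etale over $\A^1$. Its components over $\F$ are disjoint, and those which are not geometrically irreducible have no rational points.
\end{proof}

\begin{lemma}\label{lem:Reg}
Let $W$ be an affine variety of dimension $N$ over $\F$, and let $\cD$ be a definable set of its points. Let $z$ and $\vw=(w_1,\ldots,w_m)$ be regular functions on $W$. Assume that $z$ is transcendental over $K(\vw)$ on each geometric component of dimension $N$. Then there is a finite definable partition of $\F_q$ such that
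\[
\sum_{y\in\cD}f(z(y))g(\vw(y))\ll q^{N-1/4}
\]
for all weights $f$ and $g$ for which $f$ sums to zero on each cell.
\end{lemma}

\begin{proof}
Subvarieties of smaller dimension, and components not defined over $\F$, contribute $O(q^{N-1})$. Taking a common refinement of partitions, we may therefore assume that $W$ is geometrically irreducible.

We append coordinate functions to $\vw$ so that $K(\vw)$ has transcendence degree $N-1$ and $z$ remains transcendental over it. Let $W'$ be the closure of the image of $\vw$. After shrinking $W$, the map $(z,\vw):W\to\A^1\times W'$ has fibres of size $O(1)$.

Let $\cE_j\subseteq\F_q\times W'(\F_q)$ be the definable set of points with at least $j$ preimages in $\cD$. Our sum equals the sum of $f(z)g(\vw)$ over the $O(1)$ sets $\cE_j$. We apply Lemma~\ref{lem:Tao} to each $\cE_j$ and take the common refinement of the resulting partitions of $\F_q$. Writing the positive and negative parts of $f$ and $g$ as averages of indicator functions, we see that the main terms vanish and the error is $O(q^{N-1/4})$.
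\end{proof}

\subsection{Sums over hypersurfaces}
Let $V$ be defined by an absolutely irreducible polynomial $\Phi$ over $\F$ that depends on all $n\ge3$ variables. For functions $f_i$ on $\F_q$ we put
\[
\Lambda(f_1,\ldots,f_n)=\sum_{\vx\in V(\F_q)}f_1(x_1)\cdots f_n(x_n).
\]

\begin{lemma}\label{lem:Reduce}
If $V$ is not flat, then there are $n$ finite definable partitions of $\F_q$ such that for all weights $f_i$ we have
\[
\Lambda(f_1,\ldots,f_n)=\Lambda(g_1,\ldots,g_n)+O\bigl(q^{n-1-1/16}\bigr),
\]
where $g_i$ is obtained by averaging $f_i$ over the cells of the $i$-th partition.
\end{lemma}

\begin{proof}
We first find one index $i$ and a partition such that $\Lambda\ll q^{n-1-1/16}$ whenever $f_i$ sums to zero on each cell. At a cost of $O(q^{n-2})$ we replace $V$ by the open set $V^\circ$ on which all $\Phi_j\ne0$. Each projection $V^\circ\to\A^{n-1}$ that omits a coordinate is \'etale.

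\smallskip
\emph{The case $n=3$.} Let $W$ be the variety of quadruples of points $(x_a,y_b,z_{ab})\in V^\circ$, where $a,b\in\{0,1\}$. It is \'etale over the space of $(x_0,x_1,y_0,y_1)$. Two applications of the Cauchy inequality give
\[
|\Lambda|^4\le q^4\sum_{W(\F_q)}f_3(z_{00})f_3(z_{01})f_3(z_{10})f_3(z_{11}).
\]
By Lemma~\ref{lem:Reg}, it suffices to show that the four $z_{ab}$ are algebraically independent on each component of $W$.

Let $r_{ab}$ be the value of $\Phi_1/\Phi_2$ at $(x_a,y_b,z_{ab})$. Then $dz_{ab}$ is proportional to $r_{ab}\,dx_a+dy_b$, so algebraic dependence forces $r_{00}r_{11}=r_{01}r_{10}$. Specialising $x_1$ and $y_1$ to general constants, we obtain $\Phi_1/\Phi_2=\varphi_1/\varphi_2$ on $V$, with $\varphi_j$ algebraic over the field of the $j$-th coordinate.

Put $\varphi_3=\varphi_2\Phi_3/\Phi_2$. Then $\varphi_1\,dx+\varphi_2\,dy+\varphi_3\,dz=0$, and exterior differentiation gives $d\varphi_3\wedge dz=0$. Thus $\varphi_3$ is algebraic over $K(z)$ and $V$ is flat, a contradiction.

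\smallskip
\emph{The case $n\ge4$.} Put $r_{ij}=\Phi_i/\Phi_j$, and suppose that each $r_{ij}$ is algebraic over $K(x_i,x_j)$. Since $x_1,x_2,x_3$ are independent, we can specialise $x_3$ in $r_{21}=r_{23}r_{31}$ to get $r_{21}=\varphi_2/\varphi_1$, with $\varphi_j$ algebraic over $K(x_j)$. For $j\ge3$, the element $\varphi_j=r_{j1}\varphi_1=r_{j2}\varphi_2$ is algebraic over both $K(x_1,x_j)$ and $K(x_2,x_j)$, and hence over $K(x_j)$. So $V$ is flat, a contradiction.

Therefore some $r_{ij}$, viewed as an algebraic function of $n-1$ coordinates that include $x_i$ and $x_j$, depends on a third one. After renumbering, $r_{34}$ is transcendental over $K(\vw)$, where $\vw=(x_3,\ldots,x_n)$.

Let $W$ be the variety of pairs of points $(x,y,\vw),(x',y',\vw)\in V^\circ$. It is \'etale over the space of $(x,x',\vw)$. By the Cauchy inequality,
\[
|\Lambda|^2\le q^{n-2}\sum_{W(\F_q)}f_1(x)f_2(y)f_1(x')f_2(y').
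\]
Modulo $dx$ and $dx'$ we have
\[
dy=-\sum_{j\ge3}r_{j2}\,dx_j\qquad\text{and}\qquad dy'=-\sum_{j\ge3}r_{j2}'\,dx_j,
\]
where the primes refer to the second point. If $x,y,x',y'$ were dependent on some component, then these two forms would be proportional, so $r_{34}=r_{34}'$. This element would be algebraic over both $K(x,\vw)$ and $K(x',\vw)$, and hence over $K(\vw)$, which is false. So Lemma~\ref{lem:Reg} applies and gives $\Lambda\ll q^{n-1-1/8}$.

\smallskip
In both cases we can thus replace one function, say $f_1$, by $g_1$, which is a bounded combination of indicators of cells. For each such cell $\cE$ and each $j\ne1$, we apply Lemma~\ref{lem:Reg} to $V$ with
\[
\cD=\{\vx\in V:~x_1\in\cE\},\qquad z=x_j,\qquad \vw=(x_s)_{s\ne1,j}.
\]
Taking common refinements, we obtain partitions which allow us to replace $f_2,\ldots,f_n$ in turn by $g_2,\ldots,g_n$, with total error $O(q^{n-1-1/4})$.
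\end{proof}

\begin{lemma}\label{lem:Count}
If $V$ is not flat and does not split, then for all weights
\[
\Lambda(f_1,\ldots,f_n)=\frac1q\prod_{i=1}^n\sum_{x\in\F_q}f_i(x)+O\bigl(q^{n-1-1/16}\bigr).
\]
\end{lemma}

\begin{proof}
Both sides are multilinear, and averaging over cells preserves the sum of $f_i$. Changing $f_i$ at $O(1)$ points changes each side by $O(q^{n-2})$. By Lemmas~\ref{lem:Reduce} and~\ref{lem:Kiefe}, it is thus enough to treat $f_i=n_{Y_i}$ for fixed covers $Y_i$.

In this case $\Lambda$ counts points on~\eqref{eq:Fibre}, which is geometrically irreducible of dimension $n-1$. By the Lang--Weil theorem, both $\Lambda$ and the main term equal $q^{n-1}+O(q^{n-3/2})$.
\end{proof}

\section{Proofs of main results}

We prove each upper bound by contradiction. If it fails for some $d$ and $k$, then for every $\nu$ there is a counterexample with $C=\nu$ over a field $\F_{q_\nu}$ of characteristic at least $\nu$. These counterexamples define a polynomial over the field $\F$ of Section~\ref{sec:Ultra}. It then suffices to prove the bound for almost all $\nu$, with some constant independent of $\nu$.

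\subsection{Proof of Theorem~\ref{thm:Almost}}\label{sec:ProofAlmost}
Assume (i)--(iii). By (i), we may replace $P$ by $Q$. The polynomial $Q$ is non-composite over $\F$, and hence over $K$, and it is not additive.

If $Q$ has a special value with exponent $m$, then Lemma~\ref{lem:Unique} and (iii) give $\gcd(m,q-1)=1$. In particular $Q\ne c+a_1\cdots a_k$, since otherwise we could take $m=2$. By Lemma~\ref{lem:Graph}, the graph $V\subseteq\A^{k+1}$ of $Q$ is not flat.

We claim that for any fixed covers $Y_i$ and any weight $g$,
\begin{equation}\label{eq:GraphCount}
\Lambda(n_{Y_1},\ldots,n_{Y_k},g)=q^{k-1}\sum_{t\in\F_q}g(t)+O\bigl(q^{k-1/2}\bigr).
\end{equation}
The left-hand side is the sum of $g(Q)$ over the $\F_q$-points of $Y=Y_1\times\cdots\times Y_k$. By Lemma~\ref{lem:Constants}, the algebraic closure of $K(Q)$ in $K(Y)$ is $K(U)$ with $U^m=Q-c$. Here $c\in\F$ and $\gcd(m,q-1)=1$; we take $c=0$ if $m=1$.

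The line $KU$ is stable under the Galois group of $K/\F$. By Hilbert's Theorem~90, we can therefore rescale $U$ so that
\[
Q=c+\gamma U^m,\qquad U\in\F(Y),\quad \gamma\in\F^*.
\]
The function $U$ is regular because $Y$ is smooth, and its generic fibre is geometrically irreducible. So all but $O(1)$ of its fibres have $q^{k-1}+O(q^{k-3/2})$ points, while the others have $O(q^{k-1})$ points. Since $u\mapsto c+\gamma u^m$ permutes $\F_q$, we obtain~\eqref{eq:GraphCount}.

Combining~\eqref{eq:GraphCount} with Lemmas~\ref{lem:Reduce} and~\ref{lem:Kiefe}, as in the proof of Lemma~\ref{lem:Count}, we derive
\[
\sum_{t\in\F_q}f(t)\Delta_Q(\vA;t)\ll q^{k-1/16}
\]
for every weight $f$. Taking $f(t)$ to be the sign of $\Delta_Q(\vA;t)$ gives the desired bound.

We now prove the converse, using that $\#P(\vA)\le\#Q(\vA)$.

If (i) fails, we apply the bound of Wan~\cite{Wan}: a non-constant polynomial $h$ which does not permute $\F_q$ omits at least $(q-1)/\deg h$ values.

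If (ii) fails, write $Q=\sum_iF_i(X_i)$ and divide $\F_p$ into $4k$ intervals of nearly equal length. Choose $\cA_i$ with $\#\cA_i\ge q/(4k)$ on which the trace of $F_i$ to $\F_p$ lies in a single interval. The trace of $Q(\vA)$ then takes at most $p/2$ values, so $\#Q(\vA)\le q/2$.

If (iii) fails, we may assume that $\ell\le d$, since for constant $R$ we can take $\ell=2$. Choose $\cA_i$ with $\#\cA_i\ge(q-d)/\ell$ on which $a_i$ takes values in a single coset of the group of nonzero $\ell$-th powers. Then the nonzero elements of $Q(\vA)-c$ lie in one coset, so $\#Q(\vA)\le(q+1)/2$.

\subsection{Proof of Theorem~\ref{thm:Strong}}
In the $\nu$-th counterexample to the first statement, there are more than $\nu$ values of $t$ for which~\eqref{eq:Asymp} fails with $C=\nu$. The ultraproduct of these sets of values is uncountable. Hence it contains some $t\notin K_0$, where $K_0\subset K$ is the algebraic closure of the field generated by the coefficients of $P$.

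Since $K$ embeds in the ultraproduct of the fields $\overline\F_{q_\nu}$, the polynomial $P$ is not exceptional over $K$. By Lemmas~\ref{lem:Generic} and~\ref{lem:Count}, the bound~\eqref{eq:Asymp} holds for this $t$ with a constant independent of $\nu$. This is a contradiction.

For the converse, we first show that there is $\delta\gg1$ with the following property.
\begin{itemize}
\item[$(**)$] For at least $\delta q$ values of $t$, there is a Cartesian product $\cB_t\subseteq\F_q^k$ with $\#\cB_t\ge\delta q^k$ on which $P\ne t$.
\end{itemize}

For the forms (a), (b) and (c), it suffices to find sets $\cA_j$, $j\ne i$, of size $\gg q$ such that, for all but $O(1)$ fixed values of $X_i$, the polynomial $P$ omits $\gg q$ values on their product. Then $(**)$ follows by averaging.

In case (a) we take $\cA_j=\F_q$. For all but $O(1)$ values of $x$, the degree of $G(x,T)$ is between $2$ and $d$ and so divides $q-1$. Hence $G(x,T)$ does not permute $\F_q$, see~\cite[Corollary~7.5]{LN}, and the bound of Wan applies. In cases (b) and (c) we use the cosets and the intervals of Section~\ref{sec:ProofAlmost}, respectively.

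Now let $P$ have the form (d). If $M-t$ is reducible, then it has a factor $X_j-a$. For each $j$ this happens for at most one $t$, since otherwise $M$ would depend only on $X_j$. For any other $t$, we write the equation $M(X,Y,Z)=t$ as $Z=B(X)\cdot Y$, where the $2\times2$ matrix $B(X)$ has entries of degree at most one and acts by fractional linear transformations.

As $M-t$ is irreducible, $\det B(X)$ is not identically zero, and $B(X)$ is not a multiple of a constant matrix. So for some $X_0\in\F_q$ we have
\[
B(X_0)^{-1}B(X)=I+(X-X_0)J
\]
with a non-scalar matrix $J$. The group $\Gamma=\F_q[J]^*/\F_q^*$ is either cyclic of order $q\pm1$ or isomorphic to the additive group of $\F_q$. It acts simply transitively on the projective line over $\F_q$ with at most two points removed. Hence, outside $O(1)$ values of each variable, $M=t$ implies
\[
\gamma_1(X)\gamma_2(Y)=\gamma_3(Z)
\]
for some injective maps $\gamma_j$ to $\Gamma$.

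Choose a character $\chi$ of $\Gamma$ of order at least $p-1$. Divide the unit circle into $s=16d$ equal half-open arcs, starting at $1$. For each $j$, every arc contains $\chi(\gamma_j(F_j(x)))$ for at most $2dq/s$ values of $x$. So at least four arcs contain it for at least $q/(4s)$ values of $x$.

Fix one such arc for $j=1$ and one for $j=2$. Their product is covered by two arcs, so we can choose such an arc for $j=3$ that avoids it. The preimages of these three arcs give $\cB_t$, and $(**)$ follows.

Finally, by $(**)$, a point of $\F_q^k$ lies on average in at least $\delta^2q$ of the sets $\cB_t$. By convexity, for $m\le\delta^2q/2$ some $m$ of these sets have at least
\[
q^k\binom{\delta^2q}{m}\Big/\binom qm\ge(\delta^2/2)^mq^k
\]
points in common. Their intersection is a Cartesian product, each factor of which has at least $(\delta^2/2)^mq$ elements, and $P$ omits $m$ values on it.

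\subsection{Proof of Theorem~\ref{thm:Very}}
The assumptions pass to the polynomial $P$ over $\F$. Let $t\in\F$, put $\Phi=P-t$ and let $V$ be its zero set. Then $\Phi$ is absolutely irreducible because $P^*$ is.

Fix $i$ and let $\Psi$ be the given factor of $P^*|_{X_i=0}$. For any $a$ in any extension of $K$, the leading homogeneous part of $\Phi|_{X_i=a}$ is $P^*|_{X_i=0}$. Hence exactly one absolutely irreducible factor of $\Phi|_{X_i=a}$ has leading part divisible by $\Psi$. This factor has multiplicity one and depends on at least two variables.

Take first $a$ transcendental over $K$. The absolutely irreducible factors of $\Phi|_{X_i=a}$ are conjugate over $K(a)$, and the factor just described is fixed by conjugation. So it is the only one, and $K(x_i)$ is algebraically closed in $K(V)$. Taking next $a\in K$, we see from Lemma~\ref{lem:Inertia}~(ii) that $V$ does not split.

If $V$ were flat, then $\Phi$ would have the form~\eqref{eq:Numerator}. At a root $a$ of $v_i$, the polynomial $\Phi|_{X_i=a}$ would be a product of univariate polynomials, which we have just excluded. So all $v_i$ would be constant, and $P$ would be additive. Thus $V$ is not flat, and Lemma~\ref{lem:Count} completes the proof.

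\section{Further comments and generalisations}\label{sec:Further}

Lemma~\ref{lem:Constants} also answers the questions of~\cite{Tao} about the constraint~\eqref{eq:Constraint}. Over $K$, a polynomial $P$ that depends on both variables satisfies such a constraint if and only if it is composite or has a special value. Indeed, in~\eqref{eq:Constraint} the function $R$ is algebraic over $K(P)$ of degree $\deg h\ge2$, so the lemma gives necessity. Conversely, the composite case is trivial, and given~\eqref{eq:Special} we can use components of the curves $u^\ell=a_i(x)$ together with $h=c+T^\ell$. In particular, the degrees of the curves and of $h$ can be bounded by $\max\{2,\deg P\}$.

Curves of positive genus cannot be avoided. For $P=a(X_1)(X_1+X_2)^2$ with a squarefree cubic $a$, Lemma~\ref{lem:Constants} shows that the function field of the first curve contains $\sqrt{a(f_1)}$. So this curve maps onto the elliptic curve $u^2=a(x)$.

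Lemmas~\ref{lem:FlatForm} and~\ref{lem:Count} are not restricted to level sets. They give the expected number of points in large Cartesian products for every hypersurface in $n\ge3$ variables which does not split and is not given by an equation $\psi_1(X_1)+\cdots+\psi_n(X_n)=0$ with rational functions $\psi_i$.

We have not tried to optimise the exponent $1/16$. Our proofs give $1/8$ for $k\ge3$ in Theorem~\ref{thm:Almost}, and for $k\ge4$ in Theorems~\ref{thm:Strong} and~\ref{thm:Very}. For the polynomials which they cover, the results of~\cite{ArCh1,ArCh2,Tao,Zhi} apply to smaller sets.

We also note that Theorem~\ref{thm:Very} gives only a sufficient condition. Moreover, Theorem~\ref{thm:Strong} does not decide whether an exceptional polynomial can be a strong expander over an individual field with $q\not\equiv1\pmod{d!}$. Finally, our method needs $p$ to be large, which leads to the following.

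\begin{prob}
Classify the almost strong and the strong expanders over finite fields of fixed characteristic.
\end{prob}

\end{document}
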